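\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal Distortion for Deterministic Tournament Rules\\ under Probabilistic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the utilitarian distortion of deterministic social choice rules when voters make noisy comparisons. Each voter has utilities in $[0,1]$ for the candidates and reports preferences according to the Bradley--Terry or Plackett--Luce model with inverse temperature $\beta$. A tournament rule sees only the pairwise win rates. Its distortion is the worst-case ratio between the highest social welfare of any candidate and the welfare of the candidate it selects.

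For large $\beta$, the best randomized tournament rule has distortion about $\beta/2$, while the best deterministic one was only known to lie between $5\beta/8$ and $\beta$. We close this gap: the answer is $(3/4 \pm o(1))\beta$. The upper bound comes from a scale-invariant version of the weighted uncovered set of Munagala and Wang. For every $\beta$ and any number of candidates, it is at most $3/2$ times the randomized optimum. The lower bound comes from a cyclically symmetric tournament. We also find the optimal leading constants for three and four candidates, which are $5/8$ and $2/3$. Finally, we show that even with full rankings, every deterministic rule has distortion at least $(5/9-o(1))\beta$, so none matches the randomized bound.
\end{abstract}

\section{Introduction}
Many collective decisions are made from comparisons between alternatives. This is true of elections, and it is also true of the methods used to align language models with the preferences of their users. Comparisons reveal little about how much each person cares, so it is natural to ask how much welfare is lost by relying on them.

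The \emph{distortion} framework~\cite{PR06} makes this question precise. Voters have hidden utilities, a social choice rule sees only their ordinal reports, and the rule is charged the worst-case ratio between the optimal welfare and the welfare it obtains. In the classical model each voter reports exactly the order of her utilities, and the answers are discouraging. With $m$ candidates and unit-sum utilities, the optimal distortion is $\Theta(m^2)$ for deterministic rules~\cite{CP11,CNPS17} and $\Theta(\sqrt m)$ for randomized rules~\cite{BCH15,EKPS22}.

Real comparisons are noisy, and this turns out to help. In the Bradley--Terry model~\cite{BT52} and its extension to rankings~\cite{Luce59,Plackett75}, a voter is more likely to misorder two candidates when her utilities for them are close. Win rates therefore carry some information about the strength of preferences. The noise is governed by an inverse temperature $\beta>0$, with large $\beta$ meaning accurate voters. G\"olz, Haghtalab and Yang~\cite{GHY25} introduced distortion in this model in order to compare alignment methods. They show that maximal lotteries have distortion
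\[
\kappa_\beta := \frac{\beta}{2}\cdot\frac{1+e^{-\beta}}{1-e^{-\beta}} = \left(\frac12+o(1)\right)\beta
\]
regardless of $m$, and that no rule based on pairwise win rates does better.

Maximal lotteries are randomized. Alipour and Goyal~\cite{AG26} ask whether any deterministic rule can match them. They prove that the Copeland and Borda rules have distortion at most $2\kappa_\beta \approx \beta$, and this is asymptotically tight for both rules~\cite{AG26,GHY25}. They also prove a lower bound of $(5/8-\varepsilon)\beta$ for deterministic tournament rules of finite precision. Two questions remained. The optimal constant for deterministic tournament rules could be anywhere in $[5/8,1]$, and deterministic rules that use full rankings might still match $\kappa_\beta$.

\subsection{Our Results}
In Section~\ref{sec:rule} we answer the first question. We give a deterministic tournament rule with distortion at most $\frac32\kappa_\beta = (\frac34+o(1))\beta$ (Theorem~\ref{thm:upper}). We then show that on $m$ candidates every deterministic tournament rule has distortion at least $\big(\frac{3m-4}{4m-4}-o(1)\big)\beta$ (Theorem~\ref{thm:lower}). Hence the optimal constant is $3/4$. The two theorems also match for $m=3$ and $m=4$. The lower bound holds whether the rule sees the win rates exactly or to finite precision.

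The idea behind the rule is due to Munagala and Wang~\cite{MW19}, who used it for metric distortion. They weight the two edges of the paths that define the uncovered set unequally, and they prove that the resulting set is nonempty by following one candidate's win rate around a cycle. Their thresholds are absolute constants. This does not suit our problem, where the hard instances have all win rates arbitrarily close to $1/2$. We instead measure a two-step path against the defeat that it has to make up for, and we start the cycle argument at the heaviest edge.

In Section~\ref{sec:full} we answer the second question. Every deterministic rule, even one that sees the entire distribution of rankings, has distortion at least $(\frac59-o(1))\beta$ (Theorem~\ref{thm:full}). We do not determine the optimal constant for this larger class; our results place it in $[5/9,3/4]$.

\subsection{Related Work}
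\paragraph{Probabilistic voting.}
The closest works are~\cite{GHY25} and~\cite{AG26}. Bounding the Bradley--Terry win rate by a linear function of the utilities is a technique from~\cite{GHY25}, and our Lemma~\ref{lem:voter} applies it to three candidates at once. For $m=3$, our lower bound recovers the constant $5/8$ of~\cite{AG26}. Goyal and Sarmasarkar~\cite{GS25} study noisy voters whose costs are distances in a metric space.

\paragraph{Tournament rules in the metric setting.}
Anshelevich et al.~\cite{ABEPS18} show that the uncovered set has metric distortion $5$. They use a cyclically symmetric instance to show that this is optimal for unweighted tournaments, and our lower bounds use symmetry in the same way. The weighted uncovered set improves the bound to $2+\sqrt5$~\cite{MW19}. Later work places the optimum for deterministic weighted tournament rules between $3.1128$ and $3.9312$~\cite{CRTW25}, with further progress in~\cite{LW26}. In the metric setting, cyclically symmetric weighted tournaments cannot give a lower bound above $3$~\cite{MW19}. In our setting they give the optimal bound.

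\paragraph{Other weighted covering relations.}
Dutta and Laslier~\cite{DL99} extend the uncovered set to margins by comparing two rows of the margin matrix entry by entry. Our covering relation also compares two rows, but it doubles one of them and shifts it by the margin between the two candidates.

\section{Preliminaries}
\subsection{Probabilistic Voting}
Let $\C$ be a set of $m$ candidates. We write $A,B,C,X,Y,Z$ for candidates. A \emph{voter} is a utility vector $u\in[0,1]^{\C}$, and a \emph{population} is a finitely supported probability distribution $P$ over voters. The \emph{social welfare} of $A$ is
\[
\SW(A) = \E_{u\sim P}[u(A)].
\]

Fix $\beta>0$. A voter $u$ reports a random ranking from the Plackett--Luce model. She fills the positions from the top, each time choosing a remaining candidate $X$ with probability proportional to $e^{\beta u(X)}$. She then ranks $A$ above $B$ with the Bradley--Terry probability
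\[
\frac{1}{1+e^{-\beta(u(A)-u(B))}} = \frac{1+\varphi(u(A)-u(B))}{2}, \qquad\text{where } \varphi(t):=\tanh(\beta t/2).
\]
The function $\varphi$ is odd, increasing, $(\beta/2)$-Lipschitz, and concave on $[0,\infty)$. Note that $\kappa_\beta = (\beta/2)/\varphi(1)$.

\subsection{Social Choice Rules and Distortion}
We evaluate rules in the limit of a large electorate; finite samples are treated in Corollaries~\ref{cor:samples} and~\ref{cor:precision}. The \emph{profile} $\Pi_P$ of a population is the distribution of the ranking reported by a voter drawn from $P$. A \emph{deterministic rule} $f$ maps each profile to a candidate. Its \emph{distortion} is
\[
\Delta_\beta(f) = \sup_{P}\ \frac{\max_{B\in\C}\SW(B)}{\SW(f(\Pi_P))},
\]
with the convention $0/0=1$. The supremum ranges over all numbers of candidates unless $m$ is specified. A rule may depend on $\beta$, although ours does not.

\subsection{Weighted Tournament Graphs}
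The \emph{margin} of $A$ over $B$ is
\[
M(A,B) = \Pr[A\succ B]-\Pr[B\succ A] = \E_{u\sim P}\big[\varphi(u(A)-u(B))\big].
\]
The matrix $M$ is antisymmetric with zero diagonal, and it is linear in $P$. It is equivalent to the weighted tournament graph, whose edge from $A$ to $B$ has weight $(1+M(A,B))/2$. A \emph{tournament rule} is a rule that depends only on $M$. If each voter is asked to compare just one pair of candidates, then $M$ is all the information available.

For a vector or a matrix, $\|\cdot\|$ denotes the largest absolute value of an entry.

\subsection{Examples of Social Choice Rules}
\paragraph{\textsc{Copeland}.} This rule selects a candidate with the most pairwise wins. Its distortion is at most $2\kappa_\beta$ and at least $(1-o(1))\beta$~\cite{AG26}.

\paragraph{\textsc{Borda}.} This rule selects a candidate $A$ maximizing $\sum_B M(A,B)$. Its distortion is at most $2\kappa_\beta$~\cite{AG26} and at least $(1-o(1))\beta$~\cite{GHY25}. It is also at most $\kappa_\beta^2$~\cite{GHY25}, which is smaller than our general bound when $\kappa_\beta<3/2$.

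\paragraph{\textsc{MaximalLottery}.} This randomized rule~\cite{Fishburn84} samples from a distribution $p$ with $\E_{A\sim p}[M(A,B)]\ge0$ for all $B$. Its distortion, measured by expected welfare, is $\kappa_\beta$~\cite{GHY25}.

\paragraph{\textsc{WeightedUncovered}.} For a threshold $w\in[1/2,1]$, this rule~\cite{MW19} selects a candidate who reaches every other candidate either by an edge of weight at least $1-w$, or by such an edge followed by an edge of weight at least $w$. If $w>1/2$ and all margins are small, every candidate qualifies.

\section{Margin-Uncovered-Set Voting Rule}\label{sec:rule}
This section defines the \textsc{MarginUncovered} rule and bounds its distortion (Theorem~\ref{thm:upper}). It then shows that no deterministic tournament rule has a better leading constant (Theorem~\ref{thm:lower}). We begin with the set from which the rule chooses.

\begin{definition}\label{def:set}
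Let $\lambda>0$. The \emph{$\lambda$-margin uncovered set} consists of the candidates $A$ such that for every $B\ne A$:
\begin{itemize}
\item either $M(A,B)\ge0$,
\item or some $C\notin\{A,B\}$ has $2M(A,C)+M(C,B)\ge\lambda M(B,A)$.
\end{itemize}
\end{definition}

The two conditions can be merged. The candidate $A$ is in the set if and only if for every $B\neq A$ there is a $C\in\C$ with
\begin{equation}\label{eq:cert}
2M(A,C)+M(C,B)+\lambda M(A,B)\ge0.
\end{equation}
Indeed, for $C\in\{A,B\}$ the left side is a positive multiple of $M(A,B)$. The set is unchanged when $M$ is multiplied by a positive constant.

\begin{example}
Let $\C=\{A,B,C\}$, with $M(B,A)=0.1$, $M(A,C)=0.01$ and $M(C,B)=0.02$. The majority relation is a cycle, so the classical uncovered set contains all three candidates. The $1$-margin uncovered set is $\{B,C\}$. It excludes $A$ because $2(0.01)+0.02<0.1$.
\end{example}

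Larger values of $\lambda$ will give better distortion, as long as the set is nonempty. The next lemma adapts the cycle argument of~\cite{MW19}.

\begin{lemma}\label{lem:nonempty}
Let $\lambda_m=3$ for $m\le3$, $\lambda_4=2$, and $\lambda_m=1$ for $m\ge5$. For every antisymmetric $m\times m$ matrix $M$, the $\lambda_m$-margin uncovered set is nonempty.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_m$ and suppose the set is empty. Then every $A$ has some $B\ne A$ for which~\eqref{eq:cert} fails for all $C$. By moving repeatedly from $A$ to $B$, we find distinct candidates $X_1,\dots,X_k$, indexed modulo $k$, such that
\begin{equation}\label{eq:cover}
M(X_{i+1},C) > 2M(X_i,C)-\lambda\mu_i \qquad\text{for all $i$ and all $C\in\C$},
\end{equation}
where $\mu_i:=M(X_{i+1},X_i)$. Taking $C=X_i$ gives $\mu_i>0$. In particular, $k\ge3$.

\medskip\noindent\textbf{Case (1): $m\ge5$.} Here $\lambda=1$. Rotate the indices so that $\mu_1=\max_i\mu_i$, and let $a_j=M(X_j,X_1)$. We have $a_2=\mu_1$ and $a_{k+1}=0<\mu_1$. So some $j\in\{2,\dots,k\}$ has $a_j\ge\mu_1>a_{j+1}$. But~\eqref{eq:cover} with $i=j$ and $C=X_1$ gives
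\[
a_{j+1}>2a_j-\mu_j\ge 2\mu_1-\mu_1=\mu_1,
\]
a contradiction.

\medskip\noindent\textbf{Case (2): $m\le4$.} Take $C=X_{i-1}$ in~\eqref{eq:cover} and sum over $i$:
\[
\sum_{i=1}^k M(X_{i+1},X_{i-1})>(2-\lambda)\sum_{i=1}^k\mu_i.
\]
If $k=3$, then $X_{i-1}=X_{i+2}$ and the left side is $-\sum_i\mu_i$. This forces $\lambda>3$. If $k=4$, the terms $i$ and $i+2$ on the left cancel, which forces $\lambda>2$. Both conclusions contradict the choice of $\lambda_m$.
\end{proof}

\begin{definition}
\textsc{MarginUncovered} selects the first candidate, in a fixed order, of the $\lambda_m$-margin uncovered set.
\end{definition}

The rule is well defined by Lemma~\ref{lem:nonempty}, and it takes $O(m^3)$ arithmetic operations. Its guarantee is as follows.

\begin{theorem}\label{thm:upper}
For every $\beta>0$, \textsc{MarginUncovered} has distortion at most $\frac32\kappa_\beta$. The bound improves to $\frac43\kappa_\beta$ for $m=4$ and to $\frac54\kappa_\beta$ for $m=3$.
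\end{theorem}

\subsection{Main Theorem: Improved Distortion Bound}
We bound the contribution of a single voter to the left side of~\eqref{eq:cert}. The bound does not involve her utility for the intermediate candidate, and this is what the coefficient $2$ is for.

\begin{lemma}\label{lem:voter}
For all $a,b,c\in[0,1]$ and $\lambda>0$,
\[
2\varphi(a-c)+\varphi(c-b)+\lambda\varphi(a-b)\ \le\ (2+\lambda)\frac{\beta}{2}\,a-(1+\lambda)\varphi(1)\,b.
\]
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:two}
\varphi(c-b)+\varphi(b)\le2\varphi(c).
\end{equation}
If $c\ge b$, each term on the left is at most $\varphi(c)$. Suppose $c<b$. Since $\varphi$ is concave on $[0,\infty)$ and $\varphi(0)=0$, we have $\varphi(b)\le\varphi(c)+\varphi(b-c)$. The left side of~\eqref{eq:two} equals $\varphi(b)-\varphi(b-c)$, so it is at most $\varphi(c)\le2\varphi(c)$.

Because $\varphi$ is odd and Lipschitz, $\varphi(a-t)\le\frac\beta2a-\varphi(t)$ for every $t$. We apply this with $t=c$ and with $t=b$, and then use~\eqref{eq:two}:
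\begin{align*}
2\varphi(a-c)+\varphi(c-b)+\lambda\varphi(a-b)
&\le(2+\lambda)\frac\beta2a-2\varphi(c)+\varphi(c-b)-\lambda\varphi(b)\\
&\le(2+\lambda)\frac\beta2a-(1+\lambda)\varphi(b).
\end{align*}
Finally, concavity gives $\varphi(b)\ge b\,\varphi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A$ be the selected candidate, let $B\neq A$, and write $\lambda=\lambda_m$. Choose $C$ satisfying~\eqref{eq:cert}. Apply Lemma~\ref{lem:voter} with $(a,b,c)=(u(A),u(B),u(C))$ and average over $u\sim P$:
\begin{equation}\label{eq:avg}
2M(A,C)+M(C,B)+\lambda M(A,B)\le(2+\lambda)\frac\beta2\SW(A)-(1+\lambda)\varphi(1)\SW(B).
\end{equation}
The left side is nonnegative, so $\SW(B)\le\frac{2+\lambda}{1+\lambda}\kappa_\beta\SW(A)$. The factor $\frac{2+\lambda}{1+\lambda}$ equals $\frac32$, $\frac43$ and $\frac54$ for $\lambda=1,2,3$.
\end{proof}

The proof uses only that $\varphi$ is odd, increasing, Lipschitz, and concave on $[0,\infty)$. The same rule therefore has distortion at most $\frac32\varphi'(0)/\varphi(1)$ in any comparison model with these properties, such as Thurstone's model with Gaussian noise. The proof also tolerates errors in the margins.

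\begin{corollary}\label{cor:samples}
Suppose each pair of candidates is compared by $N$ voters drawn independently from $P$, and \textsc{MarginUncovered} is run on the empirical margins. With probability at least $1-\delta$, its output $A$ satisfies
\[
\max_B\SW(B)\le\frac32\kappa_\beta\SW(A)+\frac{2}{\varphi(1)}\sqrt{\frac{2\ln(m^2/\delta)}{N}}.
\]
\end{corollary}
\begin{proof}
Let $\xi$ be the square root above. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ every empirical margin is within $\xi$ of the true one. The empirical matrix is antisymmetric, so Lemma~\ref{lem:nonempty} applies to it. The left side of~\eqref{eq:avg} is then at least $-(3+\lambda)\xi$. Divide by $(1+\lambda)\varphi(1)$ and use $\frac{3+\lambda}{1+\lambda}\le2$.
\end{proof}

\subsection{Lower Bounds}
We now show that the leading constants in Theorem~\ref{thm:upper} are optimal among all deterministic tournament rules.

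\begin{theorem}\label{thm:lower}
For every $m\ge3$ and $\varepsilon>0$ there is a $\beta_0$ such that for all $\beta\ge\beta_0$, every deterministic tournament rule has distortion at least
\[
\left(\frac{3m-4}{4m-4}-\varepsilon\right)\beta
\]
on $m$ candidates.
\end{theorem}

Let $\C=\{0,1,\dots,m-1\}$, with arithmetic modulo $m$. Define a matrix $T$ by $T(i,i)=0$ and
\[
T(i,j)=m-2\big((i-j)\bmod m\big)\qquad\text{for } i\ne j.
\]
This matrix is antisymmetric, and it is invariant under the shift $i\mapsto i+1$. We will realize a small multiple of $T$ in $m$ ways, each of which makes a different candidate a bad choice.

The rule sees the margins exactly, so the $m$ populations must have exactly the same margins. We arrange this with a small group of voters who cancel the approximation errors, in the spirit of McGarvey's construction~\cite{McGarvey53}.

\begin{lemma}\label{lem:correct}
For every $m$ there is an $r>0$ such that the following holds for all $\beta\ge4$. Every antisymmetric matrix $D$ with $\|D\|\le r$ is the margin matrix of a population whose utilities are all at most $4/\beta$.
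\end{lemma}
\begin{proof}
For $U\in\{0,1,2\}^{\C}$, the voter $2U/\beta$ has the margin matrix $H_U(i,j)=\tanh(U_i-U_j)$, which does not depend on $\beta$. Replacing each $U_i$ by $2-U_i$ negates $H_U$, so this finite set of matrices is symmetric about $0$.

The set also spans all antisymmetric matrices. To see this, let $e_i$ be the $i$-th unit vector and take $i\neq j$. The matrix $H_{2e_i+e_j}-H_{2e_i}-H_{e_j}$ vanishes outside the entries $(i,j)$ and $(j,i)$, and its $(i,j)$ entry is $2\tanh1-\tanh2>0$.

The convex hull of a symmetric spanning set contains a ball around $0$. Each point of the hull is the margin matrix of a mixture of these voters.
\end{proof}

\begin{lemma}\label{lem:realize}
For every $m\ge3$ and $\varepsilon>0$ there are $\eta,\zeta,\beta_0>0$ with the following property. Let $\beta\ge\beta_0$, let $M$ be antisymmetric with $\|M-\eta T\|\le\zeta$, and let $A\in\C$. Then some population has margin matrix $M$ and satisfies
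\[
\SW(A+1)\ge\left(\frac{3m-4}{4m-4}-\varepsilon\right)\beta\cdot\SW(A)\qquad\text{and}\qquad \SW(A)>0.
\]
\end{lemma}
\begin{proof}
The set of allowed matrices $M$ is invariant under the shift, so we may assume $A=0$. Let $\theta,\eta>0$ be small constants to be fixed below, and put
\[
p=1-(3m-4+\theta)\eta,\qquad t=\frac2\beta\artanh\frac{(2m-2)\eta}{p}.
\]
We take $\eta$ small enough that $p>0$ and $(2m-2)\eta/p\le1/2$, and we take $\beta\ge(m-1)^2$. Then $t\in(0,1)$ and $p\,\varphi(t)=(2m-2)\eta$. The population is given in Table~\ref{tab:tournament}, and its masses sum to $1$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Group & Mass & Utilities\\
\midrule
Ranked & $m\eta$ & $u(0)=0$, and $u(i)=1-(m-1-i)\beta^{-1/2}$ for $i\ge1$\\
Threshold $\tau$, for $\tau=1,\dots,m-2$ & $2\eta$ each & $u(i)=1$ for $1\le i\le\tau$, and $0$ otherwise\\
Mild & $p$ & $u(0)=t$, and $0$ otherwise\\
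Correcting & $\theta\eta$ & given by Lemma~\ref{lem:correct}\\
\bottomrule
\end{tabular}
\caption{A Population in Which Candidate $0$ Is a Bad Choice}
\label{tab:tournament}
\end{table}

We first compute the margins as if the ranked and threshold voters made no mistakes, that is, with $\varphi$ replaced by the sign function for these voters. Let $i>j$.

\medskip\noindent\textbf{Case (1): $j\ge1$.} The ranked voters contribute $m\eta$ to $M(i,j)$. Threshold group $\tau$ contributes $-2\eta$ if $j\le\tau<i$, and $0$ otherwise. The mild voters contribute $0$. The total is $(m-2(i-j))\eta=\eta T(i,j)$.

\medskip\noindent\textbf{Case (2): $j=0$.} The ranked voters contribute $m\eta$. Each of the $m-1-i$ threshold groups with $\tau\ge i$ contributes $2\eta$. The mild voters contribute $-(2m-2)\eta$. The total is $(m-2i)\eta=\eta T(i,0)$.

\medskip
The ranked and threshold voters have total mass $(3m-4)\eta$, and each of their nonzero utility differences is at least $\beta^{-1/2}$ in absolute value. The true contribution of the ranked, threshold and mild voters is therefore $\eta T+E$, where $E$ is antisymmetric and
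\[
\|E\|\le(3m-4)\,\eta\,\big(1-\tanh(\sqrt\beta/2)\big).
\]
Let $r$ be as in Lemma~\ref{lem:correct} and set $\zeta=\theta\eta r/2$. For large $\beta$ we have $\|E\|\le\zeta$, so $D=(M-\eta T-E)/(\theta\eta)$ has $\|D\|\le r$. We choose the correcting voters to have margin matrix $D$. The whole population then has margin matrix exactly $M$.

It remains to compare welfare. Every ranked or threshold voter has utility at least $1-(m-2)\beta^{-1/2}$ for candidate $1$, and utility $0$ for candidate $0$. Hence
\begin{align*}
\SW(1)&\ge(3m-4)\,\eta\,\big(1-(m-2)\beta^{-1/2}\big),\\
0<\SW(0)&\le pt+\frac{4\theta\eta}{\beta}=\frac{2\eta}{\beta}\left(\frac p\eta\artanh\frac{(2m-2)\eta}{p}+2\theta\right).
\end{align*}
The last expression in parentheses does not depend on $\beta$, and it tends to $2m-2+2\theta$ as $\eta\to0$. We choose first $\theta$ small, then $\eta$ small, and then $\beta_0$ large. This gives $\SW(1)/\SW(0)\ge\big(\frac{3m-4}{4m-4}-\varepsilon\big)\beta$.
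\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eta$ and $\beta_0$ from Lemma~\ref{lem:realize}. Let $A$ be the candidate that the rule selects on the margin matrix $\eta T$. The lemma gives a population with these margins in which $A+1$ is better than $A$ by the stated factor.
\end{proof}

\begin{corollary}\label{cor:optimal}
As $\beta\to\infty$, the optimal distortion of deterministic tournament rules is $(\frac34\pm o(1))\beta$. It is $(\frac58\pm o(1))\beta$ for three candidates and $(\frac23\pm o(1))\beta$ for four candidates.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower}, using $\kappa_\beta=(\frac12+o(1))\beta$. For the first statement, note that $\frac{3m-4}{4m-4}\to\frac34$ as $m\to\infty$.
\end{proof}

On a finite sample, a rule could use the sampling noise as a source of random bits. A lower bound for deterministic rules must exclude this, for example by limiting the precision of the input as in~\cite{AG26}. Our bound holds at any fixed precision.

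\begin{corollary}\label{cor:precision}
Fix $m\ge3$, $\varepsilon>0$ and $h>0$, and let $\beta\ge\beta_0$ as in Lemma~\ref{lem:realize}. Consider a deterministic rule that sees the empirical margins of $N$ independently drawn voters, each margin rounded to the nearest multiple of $h$. On some population, with probability tending to $1$ as $N\to\infty$, the rule selects a candidate whose welfare is smaller than the optimum by a factor of at least $\big(\frac{3m-4}{4m-4}-\varepsilon\big)\beta$.
\end{corollary}
\begin{proof}
Choose an antisymmetric $M$ with $\|M-\eta T\|\le\zeta$ that has no entry equal to an odd multiple of $h/2$. Let $A$ be the output of the rule on the rounding of $M$, and take the population that Lemma~\ref{lem:realize} gives for $M$ and $A$. By the law of large numbers, the rounded empirical matrix equals the rounding of $M$ with probability tending to $1$.
\end{proof}

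\section{Voting Rules That Use Full Rankings}\label{sec:full}
The populations in Lemma~\ref{lem:realize} agree on all pairwise margins, but they need not have the same profile. A rule that uses full rankings might be able to tell them apart. In this section we show that such a rule still cannot match the randomized bound.

\begin{theorem}\label{thm:full}
For every $\varepsilon>0$ there is a $\beta_0$ such that for all $\beta\ge\beta_0$, every deterministic rule has distortion at least $(\frac59-\varepsilon)\beta$, even on three candidates.
\end{theorem}

\subsection{Description}
Let $\C=\{A,B,C\}$. We write $XYZ$ for the ranking $X\succ Y\succ Z$, and we list utilities in the order $(u(A),u(B),u(C))$. For small $\eta>0$, define a profile $\Pi^\eta$ by
\begin{align*}
\Pi^\eta(BAC)=\Pi^\eta(ACB)=\Pi^\eta(CBA)&=\tfrac16+3\eta,\\
\Pi^\eta(BCA)=\Pi^\eta(ABC)=\Pi^\eta(CAB)&=\tfrac16-3\eta.
\end{align*}
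This profile is invariant under the cyclic relabeling $B\mapsto A\mapsto C\mapsto B$. It is therefore enough to realize it by a population in which $A$ is a bad choice. For a small constant $\theta>0$, we use the following groups of voters:
\begin{itemize}
\item \emph{strong} voters: mass $30\eta$ at $(0,1,0)$, mass $6\eta$ at $(0,1,1-\beta^{-1/2})$, and mass $24\eta$ at $(0,1-\beta^{-1/2},1)$;
\item \emph{mild} voters: mass $1-(60+\theta)\eta$ at $(108\eta/\beta,\ 0,\ 36\eta/\beta)$;
\item \emph{correcting} voters: mass $\theta\eta$, chosen by Lemma~\ref{lem:correct2} below.
\end{itemize}

\subsection{Distortion Analysis}
We need an analogue of Lemma~\ref{lem:correct} for profiles, and a first-order formula for the mild voters.

\begin{lemma}\label{lem:correct2}
There are constants $K,r>0$ such that the following holds for all $\beta\ge2K$. Every distribution on the six rankings that is within $r$ of uniform in each entry is the profile of a population whose utilities are all at most $2K/\beta$.
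\end{lemma}
\begin{proof}
Consider the six voters whose utilities are the permutations of $(2K,K,0)/\beta$. Their profiles do not depend on $\beta$, and they converge to the six point masses as $K\to\infty$. For a large fixed $K$ they are therefore affinely independent. By symmetry their average is the uniform distribution, so it lies in the relative interior of their convex hull.
\end{proof}

\begin{lemma}\label{lem:first}
Let $s=\beta u$, and suppose $\|s\|\le1$. The voter $u$ reports $XYZ$ with probability
\[
\frac16+\frac{4s_X+s_Y-5s_Z}{36}+O(\|s\|^2),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
The probability is
\[
\frac{e^{s_X}}{e^{s_X}+e^{s_Y}+e^{s_Z}}\cdot\frac{e^{s_Y}}{e^{s_Y}+e^{s_Z}}
=\frac16\left(1+\frac{2s_X-s_Y-s_Z}{3}+\frac{s_Y-s_Z}{2}\right)+O(\|s\|^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Assume $\theta\le1$. For the moment, let the correcting voters have the uniform profile, and call the resulting profile of the whole population $\widetilde\Pi$. Table~\ref{tab:full} lists the contributions to $\widetilde\Pi-\frac16$ in units of $\eta$.

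The first row is the linear term of Lemma~\ref{lem:first} with $s=(108\eta,0,36\eta)$. The second row is the limit of the strong voters' contribution as $\beta\to\infty$. In this limit the first strong group splits evenly between $BAC$ and $BCA$, the second reports $BCA$, and the third reports $CBA$. The third row appears because the mild and correcting voters have total mass $1-60\eta$, so their constant terms add up to $\frac16-10\eta$.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrr}
\toprule
 & $BAC$ & $ACB$ & $CBA$ & $BCA$ & $ABC$ & $CAB$\\
\midrule
Mild voters, linear term & $-2$ & $13$ & $-11$ & $-14$ & $7$ & $7$\\
Strong voters & $15$ & $0$ & $24$ & $21$ & $0$ & $0$\\
Constant terms & $-10$ & $-10$ & $-10$ & $-10$ & $-10$ & $-10$\\
\midrule
Total & $3$ & $3$ & $3$ & $-3$ & $-3$ & $-3$\\
\bottomrule
\end{tabular}
\caption{Deviations from the Uniform Profile, in Units of $\eta$}
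\label{tab:full}
\end{table}

The totals agree with $\Pi^\eta$. Hence
\[
\|\widetilde\Pi-\Pi^\eta\|\le c\,\eta^2+\eta\,g(\beta),
\]
where $c$ is an absolute constant, and $g$ is a function of $\beta$ alone with $g(\beta)\to0$ as $\beta\to\infty$.

Take $K$ and $r\le\frac16$ from Lemma~\ref{lem:correct2}. Given $\theta$, choose $\eta$ small and $\beta_0\geq 2K$ large so that this error is at most $\theta\eta r$ for all $\beta\ge\beta_0$. The entries of $\Pi^\eta-\widetilde\Pi$ sum to zero, so
\[
\frac16+\frac{\Pi^\eta-\widetilde\Pi}{\theta\eta}
\]
is a distribution within $r$ of uniform. We give the correcting voters this profile. The whole population then has profile exactly $\Pi^\eta$, and
\[
\SW(B)\ge60\eta\,(1-\beta^{-1/2}),\qquad 0<\SW(A)\le\frac{(108+2K\theta)\,\eta}{\beta}.
\]
For small $\theta$ and large $\beta_0$, the ratio $\SW(B)/\SW(A)$ is at least $(\frac{60}{108}-\varepsilon)\beta=(\frac59-\varepsilon)\beta$.

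The two cyclic relabelings of this population also have profile $\Pi^\eta$, and they make $C$ and $B$ the bad choice. Whichever candidate a rule selects on $\Pi^\eta$, one of the three populations gives the stated distortion.
\end{proof}

\section{Conclusions and Future Directions}
We have shown that the optimal distortion of deterministic tournament rules under probabilistic voting is $(\frac34\pm o(1))\beta$, and that it is attained by a scale-invariant weighted uncovered set. For accurate voters, giving up randomization thus costs a factor of $3/2$ when only pairwise win rates are available. Full rankings cannot remove this cost entirely, but they may reduce it:
\begin{center}
What is the optimal constant in $[5/9,3/4]$ for deterministic rules that use full rankings?
\end{center}
Our bounds are tight only as $\beta\to\infty$, and for a fixed number of candidates only when $m$ is $3$ or $4$:
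\begin{center}
What is the optimal distortion of deterministic tournament rules for fixed $\beta$, or for fixed $m\ge5$?
\end{center}

\end{document}
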